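\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\DeclareMathOperator{\Der}{Der}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\title{Exponents of $2$-multiarrangements and the Jacobian of a derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe proved that the exponents of a balanced multiarrangement of $h>2$ lines
in a plane differ by at most $h-2$. We prove this by counting the linear
factors of one Jacobian determinant, without the theory of multiplicity
lattices. The same determinant gives Abe's shift isomorphism when the bound
is attained.
\end{abstract}
\setcounter{section}{-1}

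\section{Introduction}
Let $\K$ be a field of characteristic zero, $S$ the polynomial ring on
$V=\K^\ell$, and $\Der(S)$ its module of $\K$-linear derivations. An
\textbf{$\ell$-multiarrangement} $(\A,m)$ consists of a finite set $\A$ of
linear hyperplanes $H=\ker\alpha_H$ in $V$ and a \textbf{multiplicity}
$m:\A\rightarrow\Z_{\ge0}$. Write $|m|:=\sum_{H\in\A}m(H)$ and
$$
D(\A,m):=\{\theta\in\Der(S)\mid \alpha_H^{m(H)}\ \mbox{divides}\
\theta(\alpha_H)\ \mbox{for all}\ H\in\A\}.
$$
A derivation is homogeneous of degree $d$ if its coefficients are forms of
degree $d$. If $D(\A,m)$ is a free $S$-module, then $(\A,m)$ is called
\textbf{free}, and the degrees of a homogeneous basis are its
\textbf{exponents}. Freeness of $\A$ means freeness of $(\A,1)$.

For $\ell=2$ every multiarrangement is free, and its exponents $d_1\le d_2$
add up to $|m|$. A nonzero element of $D(\A,m)$ of degree $d_1$ is called a
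\textbf{lower degree basis}, and we put
$$
\Delta(m):=d_2-d_1=|m|-2d_1.
$$
This number matters because, by Yoshinaga's criterion \cite{Y3}, it decides
the freeness of a $3$-arrangement once the characteristic polynomial is known.
It is easy to compute unless $m$ is \textbf{balanced}, that is, unless
$m(H)\le|m|/2$ for all $H\in\A$. In the balanced case it can depend on the
position of the lines, see \cite{Z} and \cite{WY}. The purpose of this article
is to give a short proof of the following bound, which is attained by
$m\equiv1$.

\begin{theorem}[Abe \cite{A}, Theorem 0.1]
Every balanced multiplicity $m:\A\rightarrow\Z_{>0}$ on an arrangement $\A$ of
$h>2$ lines in $\K^2$ satisfies $\Delta(m)\le h-2$.
\label{limit}
\end{theorem}

Abe's proof rests on the structure theorem of Abe and Numata
\cite[Theorem 3.2]{AN}, which describes $\Delta$ on the whole lattice of
multiplicities. He uses it to move $m$ to a peak point of $\Delta$ and to
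compute the exponents at certain smaller multiplicities. If the bound fails,
these exponents force both partial derivatives of a lower degree basis to
vanish. We know of no other proof. The survey \cite{Ys} and the recent papers
\cite{AMRW} and \cite{M} all refer to Abe for the result.

Our proof keeps $m$ fixed. Suppose that $\Delta(m)>0$, and let
$f\partial_x+g\partial_y$ be a lower degree basis. The Jacobian of $f$ and $g$
is nonzero because $m$ is balanced. It has degree $2d_1-2$, and it vanishes to
order at least $m(H)-1$ on each $H$. So $2d_1-2\ge|m|-h$, which is the theorem.
All we need from arrangement theory is that the exponents exist and add up
to $|m|$.

The idea of differentiating a lower degree basis is Abe's. The Jacobian is the
Saito determinant of the two partial derivatives. It appears in this role in
\cite[Lemma 3.1]{AMRW}, for derivations already known to induce a shift
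isomorphism. Counting the zeros of such a determinant is a classical device,
familiar from the Riemann--Hurwitz formula and from the Wronskian proof of the
Mason--Stothers theorem (see \cite{Sn}). Our contribution is the observation
that this count, made at an arbitrary balanced multiplicity, replaces the
structure theorem.

The same determinant handles the case of equality. For derivations $\theta$ and
$\theta_0=f\partial_x+g\partial_y$, put
$\nabla_\theta\theta_0:=\theta(f)\partial_x+\theta(g)\partial_y$.

\begin{theorem}[Abe \cite{A}, Theorem 0.2]
Let $m_0:\A\rightarrow\Z_{>0}$ be a balanced multiplicity on $h>2$ lines in
$\K^2$ with $\Delta(m_0)=h-2$, and let $\theta_0$ be a lower degree basis for
$D(\A,m_0)$. Then, for every $m:\A\rightarrow\{0,1\}$, the map
$$
\Phi_0:D(\A,m)\rightarrow D(\A,m_0+m-1),\qquad
\theta\mapsto\nabla_\theta\theta_0,
$$
is an isomorphism of $S$-modules.
\label{univ}
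\end{theorem}

Maps of this kind go back to Yoshinaga's work on Coxeter arrangements
\cite{Y0}. The proofs of Theorem \ref{univ} in \cite{A} and in
\cite[Theorem 3.3]{AMRW} use multiplicity lattices to show that $\Phi_0$ is
injective. For $h=3$ they also assume that $m_0-1$ is balanced. This is
automatic, since $|m_0|$ is then odd, and we do not use it.

Section one contains the two standard facts that we need. Theorems \ref{limit}
and \ref{univ} are proved in sections two and three. Section four recalls how
Theorem \ref{limit} yields Abe's freeness condition for $3$-arrangements.

\section{Preliminaries}
From now on $S=\K[x,y]$, and $\A$ is an arrangement of lines through the origin
of $\K^2$. The first fact, which holds over any field, is due to Saito
\cite{S} and, for multiarrangements, to Ziegler \cite{Z}.

\begin{theorem}[Saito, Ziegler]
For every $m:\A\rightarrow\Z_{\ge0}$, the module $D(\A,m)$ has a basis of two
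homogeneous elements. Two homogeneous elements of $D(\A,m)$ form a basis if and
only if they are $S$-independent and their degrees add up to $|m|$.
\label{Saito}
\end{theorem}

The second fact is classical. It concerns the \textbf{Jacobian}
$$
J(f,g):=\det\begin{pmatrix} f_x&f_y\\ g_x&g_y\end{pmatrix}\qquad(f,g\in S),
$$
where subscripts denote partial derivatives.

\begin{lemma}
If $f,g\in S$ are forms of the same degree $d$ which are linearly independent
over $\K$, then $J(f,g)\neq0$.
\label{jac}
\end{lemma}

\noindent
\textbf{Proof}.
Independence forces $d\ge1$. Euler's identities $xf_x+yf_y=d\cdot f$ and
$xg_x+yg_y=d\cdot g$ give
$$
y\,J(f,g)=d\cdot(f_xg-fg_x).
$$
If $J(f,g)=0$, then the rational function $f(x,1)/g(x,1)$ has derivative zero,
so it is a constant $c$. Hence $f=cg$, a contradiction.
\owari

\section{Proof of Theorem \ref{limit}}

\noindent
\textbf{Proof of Theorem \ref{limit}}.
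Let $\theta=f\partial_x+g\partial_y$ be a lower degree basis for $D(\A,m)$, and
let $d$ be its degree, so that $\Delta(m)=|m|-2d$. We may assume that
$d<|m|/2$, since otherwise $\Delta(m)=0$.

First, $f$ and $g$ are linearly independent over $\K$. If not, then
$(f,g)=Fv$ for a nonzero form $F$ of degree $d$ and a nonzero vector
$v\in\K^2$, and $\theta(\alpha_H)=\alpha_H(v)F$. At most one line of $\A$
contains $v$. So there is $H_1\in\A$ such that $\alpha_H^{m(H)}$ divides $F$
for all $H\neq H_1$. As $m$ is balanced, $d\ge|m|-m(H_1)\ge|m|/2$, a
contradiction. By Lemma \ref{jac},
\begin{equation}
J(f,g)\neq0.
\label{nz}
\end{equation}

Next, let $H\in\A$ and write $\alpha_H=ax+by$. Since $\alpha_H^{m(H)}$ divides
$\theta(\alpha_H)=af+bg$, both entries of
$$
a(f_x,f_y)+b(g_x,g_y)
$$
are divisible by $\alpha_H^{m(H)-1}$. This is a nontrivial constant combination
of the rows of the Jacobian matrix, so $\alpha_H^{m(H)-1}$ divides $J(f,g)$.

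The $\alpha_H$ are pairwise coprime and $J(f,g)$ is a nonzero form of degree
$2d-2$. Therefore $|m|-h\le2d-2$, that is, $\Delta(m)\le h-2$.
\owari
\medskip

\begin{rem}
If $f$ and $g$ are coprime, then $[f:g]$ is a self-map of the projective line
of degree $d$. It fixes each point $H\in\A$ with ramification index at least
$m(H)$, and the last inequality is the Riemann--Hurwitz bound for this map.
Using the Jacobian avoids any discussion of common factors.
\end{rem}

\begin{rem}
Theorem \ref{limit} can fail in characteristic $p>0$, as noted in \cite{A}.
However, it remains true when $|m|\le2p+h-2$. Indeed, if $d\ge p$, then
$\Delta(m)=|m|-2d\le h-2$ at once. If $d<p$, then the proof above applies,
because Lemma \ref{jac} still holds. To see this, note that $d\neq0$ in $\K$,
and write $f(x,1)/g(x,1)=P/R$ in lowest terms. If $P'R=PR'$, then $P$ divides
$P'$ and $R$ divides $R'$. So $P'=R'=0$, and $P,R$ are constant since their
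degrees are less than $p$.

This range is sharp for $3\le h\le p+1$. Take $h$ lines defined over
$\mathbb{F}_p$ with multiplicities $(p,p,2,1,\ldots,1)$. Then $m$ is balanced
and $|m|=2p+h-1$. As in \cite[\S3.1]{M}, the derivation
$x^p\partial_x+y^p\partial_y$ lies in $D(\A,m)$, so $\Delta(m)\ge h-1$.
\end{rem}

\section{Proof of Theorem \ref{univ}}

\noindent
\textbf{Proof of Theorem \ref{univ}}.
Write $\theta_0=f\partial_x+g\partial_y$ and $d:=\deg\theta_0$, so that
$|m_0|=2d+h-2$. The map $\theta\mapsto\nabla_\theta\theta_0$ is an $S$-linear
endomorphism of $\Der(S)$. Its matrix in the basis $\partial_x,\partial_y$ is
the Jacobian matrix of $f$ and $g$. Since $m_0$ is balanced and $d<|m_0|/2$,
(\ref{nz}) applies, so this map is injective.

Let $\theta\in D(\A,m)$ and $H\in\A$. Put $n:=m_0(H)$ and write
$\theta_0(\alpha_H)=\alpha_H^nu$ with $u\in S$. Then
$$
(\nabla_\theta\theta_0)(\alpha_H)=\theta(\alpha_H^nu)
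=\alpha_H^{n-1}\bigl(nu\,\theta(\alpha_H)+\alpha_H\theta(u)\bigr).
$$
This is divisible by $\alpha_H^{n-1+m(H)}$, because $m(H)\le1$. So $\Phi_0$
takes values in $D(\A,m_0+m-1)$.

Finally, let $\theta_1,\theta_2$ be a homogeneous basis for $D(\A,m)$. Their
images are homogeneous and $S$-independent, and the sum of their degrees is
$$
|m|+2(d-1)=|m|+|m_0|-h=|m_0+m-1|.
$$
By Theorem \ref{Saito} the images form a basis for $D(\A,m_0+m-1)$.
\owari

\section{Freeness condition for $3$-arrangements}
For completeness we include Abe's application, with essentially his deduction.
Let $\overline{\A}$ be an arrangement of $k$ affine lines in $\K^2$, with
characteristic polynomial $\chi(\overline{\A},t)=t^2-kt+c_2$. Its
\textbf{coning} $c\overline{\A}$ is the $3$-arrangement obtained by
homogenizing the lines and adding the plane at infinity. The \textbf{Ziegler
restriction} of $c\overline{\A}$ onto that plane is the $2$-multiarrangement
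$(\A,m)$ in which $\A$ is the set of directions of the lines, and $m(H)$ counts
the lines with direction $H$. In particular $|m|=k$.

\begin{theorem}[Yoshinaga \cite{Y3}, Theorem 3.2]
If $(\A,m)$ has exponents $d_1,d_2$, then $c_2\ge d_1d_2$, with equality if and
only if $c\overline{\A}$ is free.
\label{Y}
\end{theorem}

\begin{theorem}[Abe \cite{A}, Theorem 0.3]
Suppose that $(\A,m)$ is balanced, $|\A|=h>2$, and
$\chi(\overline{\A},t)=(t-d)(t-d-e)$ with $d\in\Z$ and $e\in\{h-2,h-3\}$. Then
$c\overline{\A}$ is free.
\end{theorem}

\noindent
\textbf{Proof}.
Since $d_1+d_2=k=2d+e$, the numbers $\Delta(m)$ and $e$ have the same parity.
Theorem \ref{limit} gives $\Delta(m)\le e+1$, and hence $\Delta(m)\le e$. Thus
$$
4d_1d_2=k^2-\Delta(m)^2\ge k^2-e^2=4c_2,
$$
and $c\overline{\A}$ is free by Theorem \ref{Y}.
\owari

\end{document}
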